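\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\gm}{\mathfrak m}
\newcommand{\gq}{\mathfrak q}
\newcommand{\gp}{\mathfrak p}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\en}{end}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{Products of Powers of Ideals and Derived Fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For an ideal $I$ of finite colength generated by forms of one degree $d$,
Eisenbud and Harris expressed the constant in the asymptotic formula
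$\reg I^t=dt+\epsilon$ through the fibers of a finite morphism. We drop both
hypotheses and allow several ideals. For arbitrary homogeneous ideals we
identify the slopes and the constants of the linear functions whose maximum is
$\reg(I_1^{t_1}\cdots I_r^{t_r}M)$ for large exponents. Each constant is the
largest regularity of a derived fiber. Ordinary fibers suffice when one of the
ideals has finite colength, but in general they give neither an upper nor a
lower bound.

We also drop homogeneity. In a local ring containing a field of characteristic
zero, the least $k$ with $\gm^k\subset I^t$ is a linear function plus an
eventually periodic one. In positive characteristic the second term is an
automatic sequence, and need not be eventually periodic.
\end{abstract}

\section*{Introduction}

Let $S=F[x_0,\dots,x_n]$, with homogeneous maximal ideal $\gm$, and let $R$ be
a graded quotient of $S$ with $X=\Proj R$ nonempty. Regularity is unchanged by
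field extension, so we take $F$ algebraically closed. We write $\PP(V)$ for the
space of hyperplanes in $V$, and $\en N$ for the top degree of a graded module
$N$, with $\en 0=-\infty$. For a bounded complex $C$ of graded $S$-modules we set
$$
\reg_k C=\max_{i\le k}\,\bigl(\en\Tor_i^S(C,F)-i\bigr),\qquad \reg C=\reg_\infty C .
$$
For a module, $\reg$ is the Castelnuovo--Mumford regularity.

Let $I\subset R$ be a homogeneous ideal and $M$ a finitely generated graded
$R$-module not killed by a power of $I$. By Cutkosky--Herzog--Trung \cite{CHT},
Kodiyalam \cite{Ko} and Trung--Wang \cite{TW}, we have $\reg I^tM=dt+\epsilon$
for $t\gg0$, where $d$ is the least integer with $I^tM=I_{\le d}I^{t-1}M$ for
$t\gg0$. Eisenbud and Harris \cite{EH} explained $\epsilon$ when $M=R$ and $I$
has finite colength and is generated in degree $d$: in that case $\epsilon+1$
is the largest regularity of a fiber of $X\to\PP(I_d)$.

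Our main result extends their formula to any homogeneous ideals
$I_1,\dots,I_r\subset\gm R$. For $t\in\NN^r$ write
$I^t=I_1^{t_1}\cdots I_r^{t_r}$, and assume that $I^tM\ne0$ for all $t$. The
notation $t\gg0$ means that every $t_i$ is large. Consider the tuples of forms
$f_i\in I_i$ such that
$$
(f_1\cdots f_r)^uM\not\subset\gm\,(I_1\cdots I_r)^uM\qquad\text{for all }u\ge1 .
$$
They have finitely many degree vectors $(\deg f_1,\dots,\deg f_r)$. We call the
componentwise maximal ones the \emph{slopes}. For example, the ideals $(x,y^2)$
and $(x^2,y)$ of $F[x,y]$ have slopes $(1,2)$ and $(2,1)$.

For a slope $\delta$, put $V_i=(I_i)_{\delta_i}$ and
$\PP_\delta=\prod_i\PP(V_i)$. A point $p\in\PP_\delta$ is a tuple of hyperplanes
$V_i'\subset V_i$. Choose $f_i\in V_i\setminus V_i'$ and form the chart of the
blowup
$$
B=\sum_{t\in\NN^r}f_1^{-t_1}\cdots f_r^{-t_r}\,I^tM\ \subset\ M[1/f_1\cdots f_r].
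$$
Let $\mathbf y$ be the list of the fractions $g/f_i$, where $1\le i\le r$ and $g$
runs through a homogeneous basis of $V_i'\oplus(I_i)_{<\delta_i}$. The
\emph{ordinary fiber} at $p$ is the graded $S$-module $\Phi_p=B/\mathbf yB$. The
\emph{derived fiber} $K_p$ is the Koszul complex of $\mathbf y$ on $B$, so that
$H_0(K_p)=\Phi_p$. For $M=R$ and one ideal generated in one degree $d$, the scheme
$\Proj\Phi_p$ is the fiber over $p$ of the closure of the graph of
$X\dashrightarrow\PP(I_d)$.

\begin{theorem}\label{products}
For arbitrary homogeneous ideals $I_1,\dots,I_r$ as above and all $t\gg0$,
$$
\reg I^tM=\max_{\delta\text{ a slope}}\ (\delta\cdot t+\epsilon_\delta),
\qquad\text{where}\quad
\epsilon_\delta=\max_{p\in\PP_\delta}\ \reg K_p .
$$
The same formula holds with $\reg_k$ in place of $\reg$, for every $k\ge0$.

If $\dim\Phi_p\le1$, then $\reg K_p=\reg\Phi_p$. This is the case for all
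$\delta$ and $p$ when one of the modules $M/I_iM$ has finite length.
\end{theorem}

The closest earlier results are the following. Bruns and Conca \cite{BC} proved
that the regularity of a product of powers is eventually a maximum of finitely
many linear functions, with coefficients among the degrees of the generators.
Theorem \ref{products} says what these functions are. For one ideal, H\`a
\cite{Ha} and Chardin \cite{Ch} replaced the fibers by stalks over the base.
Chardin's formula \cite[Proposition 5.1]{Ch} allows any homogeneous ideal, and
he returns to ordinary fibers for morphisms that are finite or nearly flat
\cite[Proposition 6.3 and Theorem 6.11]{Ch}. The case $r=1$ of our formula for
$\reg$ is a short step from his; the step is Lemma \ref{nakayama}. For edge
ideals, Dupont Garc\'ia and Mart\'inez-Bernal \cite{DM} have computed $\epsilon$
in terms of the graph.

For one ideal of finite colength the answer is very concrete. Generators of low
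degree cut $X$ down, and generators of high degree provide additional weighted
coordinates on the fibers.

\begin{corollary}\label{finite}
Let $I\subset\gm R$ be a homogeneous ideal of finite colength, and let $d$ be
the least degree such that $I_d$ has no base point on $X$. Let $X'\subset X$ be
the scheme defined by $I_{<d}$, and let $g_1,\dots,g_s$ be the generators of $I$
of degree greater than $d$. For $t\gg0$ the following conditions on $e$ are
equivalent:
\begin{enumerate}
\item $\gm^{dt+e}R\subset I^t$.
\item For each nonempty fiber $Z$ of $X'\to\PP(I_d)$, the space
$H^0(\cO_Z(e))$ is spanned by the monomials of degree $e$ in
$x_0,\dots,x_n,g_1/f,\dots,g_s/f$. Here $f\in I_d$ vanishes nowhere on $Z$, and
$g_j/f$ has degree $\deg g_j-d$.
\end{enumerate}
\end{corollary}

When $s=0$, condition 2 says that $\reg Z\le e+1$ for all $Z$. When also
$I_{<d}=0$, we recover the theorem of Eisenbud and Harris.

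One would like Theorem \ref{products} to hold with ordinary fibers in all cases.
Chardin \cite[Remarks 6.4 and 6.5]{Ch} showed that stalks and fibers of a family
can have different regularities. This happens, in both directions, even for the
graph of a rational map on projective space.

\begin{proposition}\label{failure}
For each $c\ge3$ there are ideals in polynomial rings, generated in one degree,
of the following kinds:
\begin{enumerate}
\item a monomial ideal in three variables with $\epsilon\ge c-1$, for which every
nonzero $\Phi_p$ is the coordinate ring of a reduced point or a line;
\item an ideal with $\epsilon=3c-3$ and with $\reg\Phi_p=c^2-2$ for some $p$.
\end{enumerate}
\end{proposition}

There remains the hypothesis of homogeneity. The containment in Corollary
\ref{finite} makes sense in a local ring, where its study goes back to Samuel
\cite{Sa}. Let $I$ and $J$ be proper, non-nilpotent ideals with the same radical
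in a Noetherian local ring. Rees \cite{Re} and Nagata \cite{Na} showed that
$$
\lambda(t):=\min\{k\mid J^k\subset I^t\}=\theta t+\epsilon(t)
$$
with $\theta$ rational and $\epsilon(t)$ bounded. The next theorem describes what
becomes of the constant $\epsilon$. A sequence is \emph{$\ell$-automatic} if a
finite automaton computes its $t$-th term from the digits of $t$ in base $\ell$.

\begin{theorem}\label{local}
Suppose that the local ring contains a field.
\begin{enumerate}
\item In characteristic $0$, the function $\epsilon(t)$ is eventually periodic.
The period can be arbitrarily large.
\item In characteristic $\ell>0$, the function $\epsilon(t)$ is
$\ell$-automatic. It need not be eventually periodic.
\end{enumerate}
In both cases the examples may be taken in a regular local ring of dimension
two, with $J$ the maximal ideal and $I$ a complete intersection.
\end{theorem}

Section \ref{slopes} finds the slopes. Section \ref{derived} contains the general
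form of the main result. In Section \ref{ordinary} we pass to ordinary fibers and
deduce the first three statements above. Section \ref{rings}, which is
independent of the others, proves Theorem \ref{local}. We do not estimate how
large $t$ must be.

\section{The Slopes}\label{slopes}

It costs nothing to treat modules more general than Rees modules. Let
$U_1,\dots,U_r$ be finite-dimensional graded vector spaces, and put
$P=\Sym(U_1\oplus\dots\oplus U_r)$. Besides its grading by degree, $S\otimes P$
has a \emph{multidegree} in $\ZZ^r$, which is zero on $S$ and is the $i$-th unit
vector on $U_i$. Let $N$ be a finitely generated $S\otimes P$-module carrying both
gradings. Its part $N_t$ of multidegree $t$ is a finitely generated graded
$S$-module.

Call a tuple of homogeneous elements $f_i\in U_i$ \emph{essential} if
$f_1\cdots f_r$ does not act nilpotently on $N/\gm N$. The \emph{slopes} of $N$
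are the maximal elements among the degree vectors of essential tuples.

Following the method of \cite{CHT,Ko,BC}, we consider the finitely generated
$P$-modules $H_i=\Tor_i^S(N,F)$, for which $(H_i)_t=\Tor_i^S(N_t,F)$. They are
Koszul homology modules of $x_0,\dots,x_n$ on $N$, so their supports lie in that
of $H_0=N/\gm N$. Choose a prime filtration of each $H_i$, respecting both
gradings, and list all the quotients as $Q_\alpha$. Thus $Q_\alpha$ is a
subquotient of some $H_{i_\alpha}$, and it is a copy of a domain $P/\gq_\alpha$
with generator of some multidegree $s_\alpha$ and degree $j_\alpha$.

Call $\alpha$ \emph{relevant} if $\gq_\alpha$ contains none of the spaces $U_i$.
In that case let $\delta(\alpha)_i$ be the top degree of the image of $U_i$ in
$P/\gq_\alpha$, and put $c_\alpha=j_\alpha-\delta(\alpha)\cdot s_\alpha$.

\begin{proposition}\label{linear}
For $0\le k\le\infty$ and $t\gg0$,
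$$
\reg_kN_t=\max\{\delta(\alpha)\cdot t+c_\alpha-i_\alpha\mid
\alpha\text{ relevant},\ i_\alpha\le k,\ \delta(\alpha)\text{ a slope}\}.
$$
Moreover, if $\delta$ is a slope and there are elements
$f_i\in(U_i)_{\delta_i}\setminus\gq_\alpha$ for all $i$, then $\alpha$ is relevant
and $\delta(\alpha)=\delta$.
\end{proposition}

\begin{proof}
If $\alpha$ is not relevant, then $(Q_\alpha)_t=0$ for $t\gg0$. If it is relevant,
choose $g_i\in U_i\setminus\gq_\alpha$ of degree $\delta(\alpha)_i$. Every monomial
in the $g_i$ is nonzero in $P/\gq_\alpha$, so
$\en(Q_\alpha)_t=\delta(\alpha)\cdot t+c_\alpha$ for $t\ge s_\alpha$. The tuple
$(g_i)$ is essential, because $\gq_\alpha$ contains the annihilator of $H_0$. This
proves the last assertion: its hypothesis gives $\delta(\alpha)\ge\delta$, and
$\delta$ is maximal.

We have also proved the formula with the maximum taken over all relevant
$\alpha$ with $i_\alpha\le k$. Suppose that $\delta(\alpha)$ is not a slope, and
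choose a slope $\delta\ge\delta(\alpha)$. The product of an essential tuple of
degree $\delta$ lies outside some $\gq_\beta$ with $i_\beta=0$, and then
$\delta(\beta)=\delta$. Since $(\delta-\delta(\alpha))\cdot t\ge\min_it_i$, the
term of $\beta$ exceeds that of $\alpha$ for $t\gg0$. So $\alpha$ may be omitted.
\end{proof}

\section{The Derived Fibers}\label{derived}

Fix a slope $\delta$ of $N$, and put $V_i=(U_i)_{\delta_i}$ and
$\PP_\delta=\prod\PP(V_i)$. Given $p=(V_1',\dots,V_r')\in\PP_\delta$, choose
$f_i\in V_i\setminus V_i'$. A subscript $(f)$ denotes the part of multidegree zero
after inverting $f_1\cdots f_r$. Let $\mathbf y$ be the list of the $g/f_i$ with
$g$ in a homogeneous basis of $V_i'\oplus(U_i)_{<\delta_i}$, and set
$$
K_p=K(\mathbf y)\otimes N_{(f)},\qquad \Phi_p=H_0(K_p),
$$
where $K(\mathbf y)$ is the Koszul complex. Another choice $f_i'$ gives a
quasi-isomorphic complex. Indeed, $f_i'/f_i$ acts on the homology as a nonzero
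scalar, and the two complexes become isomorphic when these ratios are inverted.

The elements of $\mathbf y$ have degree at most $0$, and those of degree $0$ are
affine coordinates on $\PP_\delta$ centered at $p$. Let $\cO$ be the local ring of
$\PP_\delta$ at $p$, and write $-\otimes\cO$ for localization from
$F[\mathbf y]_0$ to $\cO$. The ring $A=F[\mathbf y]\otimes\cO$ is a polynomial ring
over $\cO$ in variables of negative degree.

\begin{lemma}\label{nakayama}
Let $L$ be a bounded complex of graded $A$-modules with finitely generated
homology. The number $\max_{i\le k}(\en H_i(L)-i)$ does not change when $L$ is
replaced by $K(\mathbf y)\otimes L$. If it is finite, the set of indices $i$ at
which it is attained does not change either.
\end{lemma}

\begin{proof}
By induction it is enough to treat $L'=K(y)\otimes L$ for one member $y$ of
$\mathbf y$. There are exact sequences
$$
0\to H_i(L)/yH_i(L)\to H_i(L')\to(0:_{H_{i-1}(L)}y)(-\deg y)\to0 .
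$$
A nonzero finitely generated graded $A$-module $H$ has a top component, which is
finitely generated over $\cO$. This component has nonzero image in $H/yH$: this is
clear if $\deg y<0$, and is Nakayama's Lemma if $\deg y=0$. Since $\deg y\le0$, we
obtain
$$
\en H_i(L)\le\en H_i(L')\le\max\{\en H_i(L),\ \en H_{i-1}(L)\}.
$$
If the original maximum is $\rho$, then $\en H_{i-1}(L)-i\le\rho-1$ for $i\le k$.
Both assertions follow.
\end{proof}

For relevant $\alpha$ with $\delta(\alpha)=\delta$, let $Y_\alpha\subset\PP_\delta$
be the variety defined by the prime ideal
$\gq_\alpha\cap\Sym(V_1\oplus\dots\oplus V_r)$. It is nonempty, since this prime
contains none of the $V_i$.

\begin{theorem}\label{main}
Let $0\le k\le\infty$. For each slope $\delta$ and each $p\in\PP_\delta$,
\begin{equation}\label{point}
\reg_kK_p=\max\{c_\alpha-i_\alpha\mid
i_\alpha\le k,\ \delta(\alpha)=\delta,\ p\in Y_\alpha\}.
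\end{equation}
Consequently, for $t\gg0$,
$$
\reg_kN_t=\max_{\delta\text{ a slope}}\ \max_{p\in\PP_\delta}\
(\delta\cdot t+\reg_kK_p).
$$
\end{theorem}

\begin{proof}
Suppose that $(Q_\alpha)_{(f)}\ne0$. Then no $f_i$ lies in $\gq_\alpha$, so
$\delta(\alpha)=\delta$ by Proposition \ref{linear}. In particular the elements of
$U_i$ of degree greater than $\delta_i$ kill $Q_\alpha$. Hence $(Q_\alpha)_{(f)}$ is
cyclic over $F[\mathbf y]$, with generator of degree
$j_\alpha-\delta\cdot s_\alpha=c_\alpha$. Its component of degree $c_\alpha$ is the
coordinate ring of the open set $f_1\cdots f_r\ne0$ of $Y_\alpha$. Conversely, if
$\delta(\alpha)=\delta$ and $p\in Y_\alpha$, then no $f_i$ lies in $\gq_\alpha$.
Thus $(Q_\alpha)_{(f)}\otimes\cO$ is a cyclic $A$-module of top degree $c_\alpha$
when $\delta(\alpha)=\delta$ and $p\in Y_\alpha$, and it is zero for all other
$\alpha$.

Now let $L=K(x_0,\dots,x_n)\otimes N_{(f)}\otimes\cO$. Its homology modules are
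$(H_i)_{(f)}\otimes\cO$. By the previous paragraph they are finitely generated over
$A$, and $\max_{i\le k}(\en H_i(L)-i)$ is the right side of \eqref{point}. On the
other hand,
$$
H_i(K(\mathbf y)\otimes L)=\Tor_i^S(K_p,F)\otimes\cO=\Tor_i^S(K_p,F),
$$
the second equality holding because $\mathbf y$ kills this module. Lemma
\ref{nakayama} gives \eqref{point}. Since every $Y_\alpha$ is nonempty, the last
formula follows from Proposition \ref{linear}.
\end{proof}

For instance, let $\phi:X\to\PP(V)$ be any morphism, and let $N$ be the
bihomogeneous coordinate ring of its graph, with $U_1=V$ placed in degree $0$. The
largest regularity of a derived fiber of $\phi$ is then the regularity, for
$t\gg0$, of the $S$-submodule of $\bigoplus_eH^0(\phi^*\cO(t)\otimes\cO_X(e))$
generated by the image of $\Sym_tV$. This is the counterpart of
\cite[Corollary 2.2]{EH} for morphisms that need not be finite.

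Formula \eqref{point} also tells how many fibers have a given regularity.

\begin{corollary}
Suppose that $r=1$ and that $N$ has slope $d$. For every $e$, the set
$Y(e)=\{p\mid\reg K_p\ge e\}$ is closed. For $t\gg0$, the sum of the Betti numbers
$\beta_{i,j}(N_t)$ with $j-i\ge dt+e$ is a polynomial in $t$ of degree
$\dim Y(e)$, and is zero if $Y(e)$ is empty.
\end{corollary}

\begin{proof}
The set $Y(e)$ is the union of the $Y_\alpha$ with $\delta(\alpha)=d$ and
$c_\alpha-i_\alpha\ge e$. Only these $\alpha$ contribute to the sum for $t\gg0$.
Each contributes the Hilbert function of
$\bigoplus_t((Q_\alpha)_t)_{\ge dt+e+i_\alpha}$. This is a finitely generated
faithful module over the homogeneous coordinate ring of $Y_\alpha$, because
variables of degree less than $d$ occur in it only to bounded order.
\end{proof}

\section{The Ordinary Fibers}\label{ordinary}

The following comparison is in the spirit of \cite[Proposition 6.3]{Ch}.

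\begin{proposition}\label{compare}
The homology modules of $K_p$ are finitely generated over $S$, with support in
that of $\Phi_p$. If $\gm$ kills no nonzero element of $N_{(f)}$, then
$$
\reg K_p=\max_{q\ge1}\,(\en H^q_\gm(K_p)+q).
$$
If in addition $\dim\Phi_p\le1$, then
$\reg K_p=\reg\Phi_p=\en H^1_\gm(\Phi_p)+1$.
\end{proposition}

\begin{proof}
The modules $H_j(K_p)$ are finitely generated over the positively graded
polynomial ring $S'=(S\otimes P)_{(f)}/(\mathbf y)$, and they are killed by a power
of $\operatorname{ann}_{S'}\Phi_p$. The proof of Theorem \ref{main} shows that
$\Phi_p/\gm\Phi_p$ is finite-dimensional. By the graded Nakayama Lemma, $\Phi_p$ is
finite over $S$. Hence so are $S'/\operatorname{ann}\Phi_p$ and all the $H_j(K_p)$.

We may now assume that $\Phi_p\ne0$. Put $\rho=\reg K_p$, and let $G$ be the minimal
free resolution of the complex $K_p$. Then
$H^q_\gm(K_p)=H_{n+1-q}(H^{n+1}_\gm(G))$. Since
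$\en H^{n+1}_\gm(S(-j))=j-n-1$, we have $\en H^q_\gm(K_p)+q\le\rho$ for all $q$.

Let $i$ be the largest index such that $G_i$ has a generator of degree $\rho+i$. In
degree $\rho+i-n-1$, both $H^{n+1}_\gm(G_{i+1})$ and $H^{n+1}_\gm(G_i)$ consist of
socle elements, and the second is nonzero. By minimality the differentials kill
socle elements. Thus $H^q_\gm(K_p)_{\rho-q}\ne0$ for $q=n+1-i$. The hypothesis on
$N_{(f)}$ gives $H_j(L)=0$ for $j>n$, where $L$ is the complex in the proof of
Theorem \ref{main}. By the second assertion of Lemma \ref{nakayama} we have
$i\le n$, that is, $q\ge1$.

If $\dim\Phi_p\le1$, the spectral sequence
$H^a_\gm(H_b(K_p))\Rightarrow H^{a-b}_\gm(K_p)$ has nonzero terms only for $a=0,1$,
and so degenerates. It shows that $H^q_\gm(K_p)=0$ for $q\ge2$, that
$H^1_\gm(K_p)=H^1_\gm(\Phi_p)$, and that $H^0_\gm(\Phi_p)$ is a subquotient of
$H^0_\gm(K_p)$. Therefore $\en H^1_\gm(\Phi_p)+1=\rho$ and
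$\en H^0_\gm(\Phi_p)\le\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{products}]
Choose $c$ so that all the $I_i$ are generated in degrees at most $c$. Take
$U_i=(I_i)_{\le c}$ and $N=\bigoplus_tI^tM$. Forms in $I_i$ of degree greater than
$c$ lie in $\gm I_i$, and $N/\gm N$ is generated in multidegree $0$. So the
essential tuples are exactly those considered in the Introduction. Also
$N_{(f)}=B$, and the formula follows from Theorem \ref{main}.

The form $f_1$ has positive degree and is a nonzerodivisor on $B$, so Proposition
\ref{compare} applies. Finally, if $\gm^aM\subset I_iM$, then
$\gm^aB\subset I_iB=f_iB$. In this case $\Phi_p/f_i\Phi_p$ has finite length, and
$\dim\Phi_p\le1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{finite}]
Every form of degree at least $d$ is integral over the ideal $(I_d)$, whereas
$(I_{<d})$ does not have finite colength. So $d$ is the least degree for which
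$(I_{\le d})$ is a reduction of $I$, and it is the slope. For $t\gg0$ we have
$\en R/I^t>\reg R$, hence $\reg I^t=\en R/I^t+1$. By Theorem \ref{products} and
Proposition \ref{compare}, condition 1 therefore says that
$H^1_\gm(\Phi_p)_{\ge e}=0$ for all $p$.

Let $Z$ be the fiber of $X'\to\PP(I_d)$ over $p$. It is cut out in $X$ by $V'$ and
$I_{<d}$, and $f$ vanishes nowhere on it. Thus
$$
\Phi_p[1/f]=\bigl(R/(V',I_{<d})\bigr)[1/f]=\bigoplus_{j\in\ZZ}H^0(\cO_Z(j)).
$$
Since $\Phi_p/f\Phi_p$ has finite length, $H^1_\gm(\Phi_p)$ is the cokernel of
$\Phi_p\to\Phi_p[1/f]$. The image of this map is the subalgebra generated by the
$x_i$ and the $g_j/f$. Surjectivity in degree $e$ implies surjectivity in all
higher degrees, as one sees by multiplying by a linear form with no zero on $Z$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{failure}]
For part 1, take $d=2c+2$ and
$$
I=(x^{2c+2},\ x^{2c+1}z,\ x^{c+1}y^cz)+z^2(x,y)^{2c}\subset F[x,y,z].
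$$
The generators of $I^t$ of degree at most $1$ in $z$ are a common monomial times
$x^{c+1}$, $x^cz$ and $y^cz$. No other generator divides the least common multiple
of the last two, so their syzygy, of degree $dt+c$, is minimal. Hence
$\epsilon\ge c-1$.

Put $h_0=x^{2c+2}$, $h_1=x^{2c}z^2$ and $h_2=y^{2c}z^2$. Every other monomial
generator has a power that is a product of these involving $h_1$ or $h_2$. So the
only point with $\Phi_p\ne0$ at which $h_1$ and $h_2$ vanish is the coordinate point
of $h_0$. There $\mathbf yB$ is the part of $B$ of positive degree in $z$, because
$z/x$ belongs to $\mathbf y$. Thus $\Phi_p=F[x,y]$.

In the chart $f=h_1$, the ring $B_0$ contains $x/z$ and $y/x$. So $B=B_0[z]$, and
the nonzero fibers are $F[z]$. In the chart $f=h_2$, the ring $B_0$ is generated by
$u=x/y$ and $v=x^{c+1}/(y^cz)$, and
$$
B=F[u,v][y,z]/(vz-u^{c+1}y).
$$
Its fibers are points and one line.

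For part 2, we use Caviglia's ideal
$$
(g_1,g_2,g_3)=(x_1^{c-1}x_2-x_3^{c-1}x_4,\ x_2^c,\ x_4^c),
$$
whose quotient ring has regularity $c^2-2$; see \cite[Remark 6.4]{Ch}, whose idea
we adapt. In $R=F[x_1,\dots,x_4,z_1,z_2,z_3]$ put $h=(z_1z_2z_3)^c$, and let $I$ be
generated by $h$ and the three forms $hg_i/z_i^c$.

The Rees algebra of $I$ is an $8$-dimensional domain, and it is a quotient of
$$
C=R[T_0,\dots,T_3]/(z_i^cT_i-g_iT_0\mid i=1,2,3).
$$
Where $h\ne0$, the scheme $\Spec C$ is smooth and irreducible of dimension $8$.
Where exactly $j\ge1$ of the $z_i$ vanish, the five coordinates
$x_1,\dots,x_4,T_0$ satisfy an equation $g_iT_0=0$, and just $j$ of $T_1,T_2,T_3$
are free. This locus has dimension at most $4+(3-j)+j=7$. Hence $C$ is an
irreducible, generically reduced complete intersection, and so equals the Rees
algebra.

The part of $T$-degree $t$ of the Koszul complex of the three equations is now the
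minimal resolution of $I^t$. It gives $\reg I^t=3ct+3(c-1)$ for $t\ge3$. At
$p=(1:0:0:0)$ we have $\Phi_p=R/(g_1,g_2,g_3)$.
\end{proof}

\section{Powers in Local Rings}\label{rings}

In this section $R$ is a Noetherian local ring containing a field. We shall test
the containment $J^k\subset I^t$ on finitely many thickened fibers of a finite
morphism, and then use the following facts.

\begin{itemize}
\item The zero set of a linear recurrence sequence over a field of characteristic
$0$ is eventually periodic. This is the Skolem--Mahler--Lech theorem \cite{Le}.
\item For a rational power series in $m$ variables over a field of characteristic
$\ell>0$, the exponents of the vanishing coefficients form an $\ell$-automatic
subset of $\NN^m$. This is due to Derksen \cite{De} for $m=1$ and to Adamczewski and
Bell \cite{AB} in general.
\item A set defined by a first-order formula from addition and $\ell$-automatic sets
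is $\ell$-automatic \cite{BHMV}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{local}]
We first recall why $\epsilon(t)$ is bounded. Let $\theta=a/b$ be the maximum of
$v(I)/v(J)$ over the finitely many Rees valuations $v$ of $I$
\cite[Chapter 10]{HS}. Then $\lambda(t)\ge\theta t$, and $J^a$ is integral over
$I^b$. Thus
$$
A'=R[(I^b+J^a)T]\quad\text{is finite over}\quad A=R[I^bT].
$$
In particular there is a $c$ with $J^{a(u+c)}\subset I^{bu}$ for all $u$. For
$0\le i<b$, the integers $\lambda(bu+i)-au$ are therefore nonnegative and bounded.
It suffices to show, for fixed $i$ and $e\ge0$, that
$$
\Sigma=\{u\in\NN\mid J^{au+e}\subset I^{bu+i}\}
=\{u\in\NN\mid J^e(J^aT)^u\subset I^iA\}
$$
is eventually periodic in characteristic $0$, and $\ell$-automatic in characteristic
$\ell$.

Write the $A$-submodule $I^iA\subset A'$ as a finite intersection of primary
submodules. Let $Q$ be one of them, with associated prime $\gp$, and choose $k$ with
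$\gp^kA'\subset Q$. The Artinian ring $(A/\gp^k)_\gp$ has a coefficient field
$\kappa$. The thickened fiber $E=(A'/\gp^kA')_\gp$ is a finite-dimensional
$\kappa$-algebra. Since $Q$ is primary, an element of $A'$ lies in $Q$ exactly when
its image lies in the subspace $(Q/\gp^kA')_\gp$ of $E$.

Let $\eta_1,\dots,\eta_m\in E$ be the images of generators of $J^aT$. Letting $Q$
vary, we see that $\Sigma$ is a finite intersection of sets of the form
$$
\Sigma'=\{u\mid\psi(w\eta^\nu)=0\text{ for all }\nu\in\NN^m\text{ with }|\nu|=u\},
$$
where $w\in E$ is the image of a generator of $J^e$ and $\psi:E\to\kappa$ is linear.

In characteristic $0$, multinomial coefficients are nonzero. So $\Sigma'$ is the
zero set of the sequence
$$
u\mapsto\psi\bigl(w(z_1\eta_1+\dots+z_m\eta_m)^u\bigr)\in\kappa(z_1,\dots,z_m),
$$
where the $z_j$ are indeterminates. This sequence satisfies a linear recurrence by
the Cayley--Hamilton theorem, so $\Sigma'$ is eventually periodic.

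In characteristic $\ell$, the series
$$
\sum_\nu\psi(w\eta^\nu)z^\nu=\psi\Bigl(w\prod_j(1-z_j\eta_j)^{-1}\Bigr)
$$
is rational, because $E$ is finite-dimensional. Its set of vanishing coefficients is
$\ell$-automatic, and hence so is $\Sigma'$. This proves the positive assertions.

For the examples, give $x$ and $y$ the weights $1$ and $2$. Choose distinct
$c_1,c_2,c_3\in F$ and nonzero $\gamma_1,\gamma_2,\gamma_3\in F$, and let $q$ be the
polynomial of degree at most $2$ with $q(c_j)=1/\gamma_j$. In $R=F[x,y]_{(x,y)}$ take
$J=(x,y)$ and $I=(g,h)$, where
$$
g=\prod_{j=1}^3(y-c_jx^2),\qquad h=x^{10}q(y/x^2).
$$
These are coprime weighted forms, of weights $6$ and $10$. The complete intersection
$R/(g,h^t)$ has top weight $10t+3$. The module $(g,h^t)/I^t$ is filtered by quotients
of the modules $R/(g,h^{t-j})$, with generators $g^j$ for $1\le j<t$. Its weights are
thus at most $10t-1$. So $I^t$ and $(g,h^t)$ agree in weights at least $10t$, and
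$I^t$ contains every monomial of weight at least $10t+4$.

The only monomial of degree $10t+3$ and weight less than $10t+4$ is $x^{10t+3}$.
Hence $\lambda(t)\le10t+4$, with strict inequality exactly when
$$
x^{10t+3}\equiv h^t(\alpha x^3+\beta xy)\pmod g\qquad\text{for some }\alpha,\beta\in F.
$$
On the three parabolas $y=c_jx^2$, this condition becomes
$\gamma_j^t=\alpha+\beta c_j$ for $j=1,2,3$.

In characteristic $0$, take $\gamma=(1,1,\zeta)$ with $\zeta$ a root of unity of order
$m\ge2$. Then $\lambda(t)=10t+4$ exactly when $m$ does not divide $t$. So $\theta=10$,
and the period of $\epsilon(t)$ is a multiple of $m$.

In characteristic $\ell$, let $F$ contain an element $s$ transcendental over the prime
field. Take $(c_j)=(0,1,-s)$ and $(\gamma_j)=(1+s,s,1)$. The condition becomes Lech's
equation
$$
(1+s)^{t+1}=1+s^{t+1}.
$$
Thus $\lambda(t)=10t+4$ exactly when $t+1$ is not a power of $\ell$, and $\epsilon(t)$
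is not eventually periodic.
\end{proof}

We remark that for products of two ideals, periodicity fails even in characteristic
$0$. In $F[x,y]_{(x,y)}/(y^3)$ take $h_1=x^4-x^2y+y^2$ and $h_2=x^4+y^2$. With
$z=y/x^2$, these equal $x^4/(1+z)$ and $x^4/(1-z^2)$. As above, the least $k$ with
$(x,y)^k\subset(h_1^{t_1}h_2^{t_2})$ is $4(t_1+t_2)+4$ exactly when the coefficient of
$z^2$ in $(1+z)^{t_1}(1-z^2)^{t_2}$ is nonzero. The exceptions form the parabola
$t_2=\binom{t_1}{2}$. So the piecewise linear formula of Theorem \ref{products}
depends in an essential way on the grading.

\end{document}
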